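\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\inst}[1]{\mathcal{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Bounded Width\\ Constraint Satisfaction Problems Are Robustly Solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barto and Kozik proved that, for every constraint satisfaction problem of bounded width, an efficient algorithm satisfies all but an $O(\log\log(1/\varepsilon)/\log(1/\varepsilon))$-fraction of the constraints of a $(1-\varepsilon)$-satisfiable instance. This paper gives a short proof in which the semidefinite relaxation is rounded by a single random linear functional. The proof yields the bound $O(1/\log(1/\varepsilon))$, which is optimal under the Unique Games Conjecture, and the same bound can be achieved deterministically.
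\end{abstract}

\section{Introduction}

In the constraint satisfaction problem (CSP) one has to assign values to variables so that prescribed tuples of variables land in prescribed relations. The relations are taken from a fixed finite set, the constraint language. An algorithm is robust if it tolerates a few wrong constraints: when some assignment violates at most an $\varepsilon$-fraction of the constraints, the fraction violated by the output, called the loss, tends to zero with $\varepsilon$.

The notion is due to Zwick~\cite{Z98}, who gave robust algorithms for \texttt{2-SAT} and \texttt{Horn-SAT}. By a theorem of H\aa stad~\cite{H01}, linear equations over a nontrivial finite Abelian group have no efficient robust algorithm unless P$=$NP. Guruswami and Zhou~\cite{GZ12} conjectured that the dividing line is bounded width, that is, solvability by local consistency checking. They also showed that, under the Unique Games Conjecture, a loss of $\Omega(1/\log(1/\varepsilon))$ is unavoidable already for \texttt{Horn-3-SAT}. Dalmau and Krokhin~\cite{DK13} proved that bounded width is necessary unless P$=$NP. For languages of width $1$, robust algorithms were found by them and by Kun, O'Donnell, Tamaki, Yoshida and Zhou~\cite{KOTYZ}.

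The conjecture was settled by Barto and Kozik~\cite{BK16}; see also the exposition in Brady's notes~\cite{Brady}. Their algorithm solves a semidefinite programming (SDP) relaxation and deletes constraints until the rest gives rise to a weak Prague instance. Such instances are solvable by an earlier theorem about the decision problem~\cite{BK14}. The work lies in reaching a weak Prague instance. The language is first made binary. Then a gap is created among the weights, the unit ball is divided into layers, and each layer is cut by its own number of random hyperplanes. Finally, a calculation with patterns shows that the result can be closed under polymorphisms. The expected loss is $O(\log\log(1/\varepsilon)/\log(1/\varepsilon))$, which is still the bound quoted in recent work~\cite{BCGPZ}. Barto and Kozik asked whether the double logarithm can be removed, and whether a deterministic algorithm can match the randomized one.

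This paper gives a shorter proof, which also answers both questions positively. We keep the plan of~\cite{BK16}, and we import from~\cite{BK14} the same theorem that is imported there. No lemma proved in~\cite{BK16} is used. The gap, the layers and the hyperplanes are replaced by the integer part of one random linear functional, applied to constraints of any arity and analyzed by one-dimensional Gaussian estimates. The calculation with patterns is replaced by the observation that the structure we obtain, called a ranking, passes to products and images.

Several ingredients are borrowed. A threshold drawn from a geometric progression is used in~\cite{KOTYZ,BK16}, and a randomly shifted grid in~\cite{BK16}. Adding Gaussian noise to the distinguished unit vector of an SDP solution comes from the \texttt{2-SAT} algorithm of Charikar, Makarychev and Makarychev~\cite{CMM09}. Brakensiek, Guruswami and Sandeep~\cite{BGS} use such noise at a random scale for certain Boolean promise problems. Rankings abstract the monotonicity argument by which consistency is verified in~\cite{BK16} (see also~\cite{Brady}). What is new is the use of one scale for the threshold, the noise and the grid together, and the closure properties of rankings.

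\section{Preliminaries}

\subsection{Instances and robust algorithms}

A \emph{constraint language} $\Gamma$ is a finite set of relations, of positive arities, on a finite set $D$. Throughout, $k$ is the largest arity in $\Gamma$, implicit constants depend only on $|D|$ and $k$, and $\log$ is to base $2$.

\begin{definition}
An \emph{instance} $\inst{I}$ of $\CSP(\Gamma)$ is a list of $m$ \emph{constraints} $C=((x_1,\dots,x_j),R)$, where the \emph{scope} $(x_1,\dots,x_j)$ is a tuple of variables and $R\in\Gamma$ is $j$-ary. An \emph{assignment} $F$ maps the variables to $D$. It \emph{satisfies} $C$ if $(F(x_1),\dots,F(x_j))\in R$, and it is a \emph{solution} if it satisfies every constraint. The instance is \emph{$(1-\varepsilon)$-satisfiable} if some assignment satisfies at least $(1-\varepsilon)m$ constraints.
\end{definition}

Variables that occur in no constraint are ignored. We write $S_C=\{x_1,\dots,x_j\}$, and $R_C$ for the set of those maps $t\in D^{S_C}$ which satisfy $C$.

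\begin{definition}
$\CSP(\Gamma)$ is \emph{robustly solvable} if some polynomial-time algorithm violates at most an $\ell(\varepsilon)$-fraction of the constraints on every $(1-\varepsilon)$-satisfiable instance, where $\ell(\varepsilon)\to0$ as $\varepsilon\to0$. The algorithm is not given $\varepsilon$.
\end{definition}

\subsection{Bounded width and polymorphisms}

For fixed $i\le j$, \emph{$(i,j)$-consistency checking} first adds a constraint allowing all tuples on each set of at most $j$ variables. It then repeatedly deletes any tuple whose restriction to at most $i$ variables shared with another constraint does not extend to a tuple of that constraint. The language $\Gamma$ has \emph{bounded width} if, for some $i$ and $j$, this procedure empties a relation in every instance of $\CSP(\Gamma)$ without a solution. Solvability is then decidable in polynomial time.

A \emph{polymorphism} of $\Gamma$ is an operation $f:D^j\to D$ which, applied coordinatewise, preserves each relation of $\Gamma$. Polymorphisms also act coordinatewise on the set $D^k$. We need the standard fact that bounded width is inherited by powers (a case of its invariance under primitive positive interpretations).

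\begin{theorem}[\cite{LZ07}]\label{thm:power}
Let $\Gamma$ have bounded width, and let $\Lambda$ be a constraint language on $D^k$ whose relations are nonempty and preserved by all polymorphisms of $\Gamma$. Then $\Lambda$ has bounded width.
\end{theorem}

\section{The theorem and a known reduction}

We prove the main theorem of~\cite{BK16} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\Gamma$ have bounded width. There is a randomized polynomial-time algorithm which, on every $(1-\varepsilon)$-satisfiable instance of $\CSP(\Gamma)$, violates in expectation an $O(1/\log(1/\varepsilon))$-fraction of the constraints (and none if $\varepsilon=0$).
\end{theorem}

The randomness is removed in Section~\ref{sec:derandom}.

\subsection{Singleton expansions}

Let $f$ be a unary polymorphism of $\Gamma$ with the smallest image, and replace each relation $R$ by its subset $f(R)$. This does not change the optimum of any instance, because an assignment can be composed with $f$. The new language, on $f(D)$, is the \emph{core} of $\Gamma$. It is well known that bounded width survives passing to the core and then adding all one-element unary relations~\cite{BJK05,LZ07}. So, as in the statement given in~\cite{BK16}, we assume from now on that
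\begin{center}
$\Gamma$ has bounded width and contains $\{a\}$ for every $a\in D$.
\end{center}
This has two consequences. Every polymorphism satisfies $f(a,\dots,a)=a$. Also, a solution of a solvable instance can be found in polynomial time, by fixing the variables one at a time and testing solvability.

\subsection{An outline of the proof}

An SDP solution assigns probabilities to the local assignments of each constraint, with consistent marginals. Suppose that only satisfying local assignments have positive probability. When a set of values is propagated through a constraint, its probability cannot decrease, so it is constant along any closed walk that brings the set back to itself. If, moreover, distinct subsets of each support have distinct probabilities, then the axioms of a weak Prague instance follow at once (Section~\ref{sec:prague}).

The SDP vectors let us break all ties without disturbing the marginals: we add to each probability a small multiple of the projection of its vector on a Gaussian direction. We then round to a grid, which erases the light local assignments and still tells apart the sets of heavy ones. This is likely to work unless some local assignment is near the border between light and heavy. We choose the border among roughly $\log(1/\varepsilon)$ scales, and each local assignment is near only a few of them (Section~\ref{sec:algorithm}).

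\section{The SDP relaxation}

We use the basic SDP relaxation~\cite{R08} in the form with vectors for constraints, as in~\cite{BGS}.

\begin{definition}
An \emph{SDP solution} for $\inst{I}$ consists of a unit vector $\vc{e}$, vectors $\vc{x}_a$ for all variables $x$ and $a\in D$, and vectors $\vc{C}_t$ for all constraints $C$ and $t\in D^{S_C}$, such that
\begin{description}
\item[(SDP1)] for each $C$, the vectors $\vc{C}_t$ are pairwise orthogonal and their sum is $\vc{e}$;
\item[(SDP2)] $\vc{x}_a=\sum_{t:\,t(x)=a}\vc{C}_t$ for all $C$, $x\in S_C$ and $a\in D$.
\end{description}
Its \emph{cost} is $\frac1m\sum_C\sum_{t\notin R_C}\norm{\vc{C}_t}^2$.
\end{definition}

For sets $A$ we write $\vc{x}_A=\sum_{a\in A}\vc{x}_a$ and $\vc{C}_A=\sum_{t\in A}\vc{C}_t$. Condition (SDP1) gives
\begin{equation}\label{eq:weights}
\ip{\vc{C}_t}{\vc{e}}=\norm{\vc{C}_t}^2
\qquad\text{and}\qquad
\sum_t\norm{\vc{C}_t}^2=1 .
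\end{equation}

An assignment $F$ yields an SDP solution: set the vectors that agree with $F$ to $\vc{e}$ and the others to $\vc{0}$. Hence the least cost for a $(1-\varepsilon)$-satisfiable instance is at most $\varepsilon$. The conditions and the cost are linear in the Gram matrix, so a solution of cost at most $\varepsilon+1/m$, in dimension $d=O(m)$, can be computed in polynomial time~\cite{VB96}. As is customary, we disregard the truncation of real numbers to polynomially many bits.

\section{Prague instances and rankings}\label{sec:prague}

\subsection{Weak Prague instances}

Consider an instance $\inst{J}$ in which every scope is a pair of distinct variables. Suppose that each pair $(u,v)$ carries at most one constraint relation $P_{u,v}$, and that $(v,u)$ then carries the inverse relation. Such pairs are called \emph{steps}, and we put
\[
A+(u,v)=\{b:(a,b)\in P_{u,v}\text{ for some }a\in A\}.
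\]
A \emph{pattern} from $u_0$ to $u_j$ is a sequence $p=(u_0,\dots,u_j)$ whose consecutive pairs are steps. The set $A+p$ is obtained by adding these steps in order, and $A-p$ means $A+(u_j,\dots,u_0)$.

\begin{definition}
$\inst{J}$ is a (nontrivial) \emph{weak Prague instance} if
\begin{itemize}
\item[(P1)] every variable $u$ occurs in a step and has a nonempty set $P_u$ which is the first projection of $P_{u,v}$ for all steps $(u,v)$,
\end{itemize}
and, for all $u$, all $A\subseteq P_u$ and all patterns $p,q$ from $u$ to $u$,
\begin{itemize}
\item[(P2)] $A+p=A$ implies $A-p=A$;
\item[(P3)] $A+p+q=A$ implies $A+p=A$.
\end{itemize}
\end{definition}

The next theorem, from the theory of the decision problem, is the one deep result that both~\cite{BK16} and this paper take as given.

\begin{theorem}[\cite{BK14}]\label{thm:prague}
Every weak Prague instance over a constraint language of bounded width has a solution.
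\end{theorem}

\subsection{Rankings}

The \emph{nodes} of an instance $\inst{I}$ are its variables and its constraints. A \emph{system} $P$ over $\inst{I}$ consists of a finite nonempty set $P_u$ for each node $u$ and a surjection $\pi=\pi_{C,x}:P_C\to P_x$ for each constraint $C$ and each $x\in S_C$. The system is \emph{admissible} if $P_x\subseteq D$, $P_C\subseteq R_C$ and $\pi_{C,x}(t)=t(x)$ throughout.

\begin{definition}
A \emph{ranking} of $P$ is a family of maps $h_u:2^{P_u}\to L$ into one partially ordered set $L$ such that
\begin{itemize}
\item[(R1)] each $h_u$ is injective and monotone (that is, $A\subseteq B$ implies $h_u(A)\le h_u(B)$);
\item[(R2)] $h_C(\pi^{-1}(A))=h_x(A)$ for all $C$, $x\in S_C$ and $A\subseteq P_x$.
\end{itemize}
A system is \emph{ranked} if it has a ranking.
\end{definition}

Let $\inst{J}(P)$ be the instance whose variables are the nodes of $\inst{I}$, with the graph of $\pi_{C,x}$ imposed on $(C,x)$ and its inverse on $(x,C)$, for all $C$ and $x\in S_C$.

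\begin{lemma}\label{lem:prague}
If $P$ is ranked, then $\inst{J}(P)$ is a weak Prague instance.
\end{lemma}

\begin{proof}
(P1) holds because the maps $\pi$ are onto. We claim that a step never lowers the rank of a set, and that if it keeps the rank, then the reverse step restores the set. A step $(x,C)$ takes $A$ to $\pi^{-1}(A)$, which has the same rank, and $\pi(\pi^{-1}(A))=A$. A step $(C,x)$ takes $A$ to $\pi(A)$, and
\[
h_x(\pi(A))=h_C(\pi^{-1}(\pi(A)))\ge h_C(A),
\]
with equality only if $\pi^{-1}(\pi(A))=A$. This proves the claim.

So the rank is constant along any pattern from $u$ to $u$ that takes $A$ to itself. If $A+p=A$, the steps of $p$ can therefore be undone one by one, which gives $A-p=A$. If $A+p+q=A$, then $h_u(A+p)=h_u(A)$, and so $A+p=A$.
\end{proof}

\subsection{Algebraic closure of a ranked system}

To apply Theorem~\ref{thm:prague} we need the sets $P_u$ to be closed under polymorphisms. The \emph{product} of systems $P$ and $Q$ has the sets $P_u\times Q_u$, with the maps $\pi$ acting componentwise. We call $Q$ an \emph{image} of $P$ if there are surjections $\varphi_u:P_u\to Q_u$ with $\varphi_x\circ\pi=\pi\circ\varphi_C$ whenever $x\in S_C$.

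\begin{lemma}\label{lem:closure}
Images and products of ranked systems are ranked.
\end{lemma}

\begin{proof}
Let $h$ be a ranking of $P$ with values in $L$. An image of $P$ is ranked by $A\mapsto h_u(\varphi_u^{-1}(A))$, since taking preimages under $\varphi$ is injective, is monotone, and commutes with $\pi^{-1}$.

Now let $h'$ be a ranking of $Q$ with values in $L'$. For $A\subseteq P_u\times Q_u$, $a\in P_u$ and $\tau\in L'$ put
\[
A[a]=\{b:(a,b)\in A\},\qquad
A^\tau=\{a\in P_u:h'_u(A[a])\ge\tau\},\qquad
H_u(A)=\bigl(h_u(A^\tau)\bigr)_{\tau\in L'} .
\]
The values of $H_u$ lie in $L^{L'}$, which we order coordinatewise. Clearly $H_u$ is monotone. It is injective: $H_u(A)$ determines all the sets $A^\tau$; these determine $h'_u(A[a])$, as the greatest $\tau$ with $a\in A^\tau$; and this determines $A[a]$. For (R2), let $A\subseteq P_x\times Q_x$ and $B=\pi^{-1}(A)$. For $t\in P_C$ we have $B[t]=\pi^{-1}(A[\pi(t)])$, so $h'_C(B[t])=h'_x(A[\pi(t)])$. Thus $B^\tau=\pi^{-1}(A^\tau)$ for every $\tau$, and $H_C(B)=H_x(A)$.
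\end{proof}

\begin{proposition}\label{prop:solution}
An instance of $\CSP(\Gamma)$ with a ranked admissible system has a solution.
\end{proposition}

\begin{proof}
Choose a ranked admissible system $P$ with $\sum_u|P_u|$ as large as possible, and let $f$ be a $j$-ary polymorphism. The sets $f(P_u,\dots,P_u)$ form an admissible system, because $f$ preserves each $R_C$ and commutes with $t\mapsto t(x)$. This system is an image of the $j$-th power of $P$, so it is ranked by Lemma~\ref{lem:closure}. Since $f(a,\dots,a)=a$, we have $f(P_u,\dots,P_u)\supseteq P_u$, and maximality forces equality. Hence all the sets $P_u$, and all the relations $\{(t,t(x)):t\in P_C\}$, are preserved by every polymorphism.

Regard each $P_u$ as a subset of $D^k$, by ordering its coordinates and repeating the last one as often as needed. Then $\inst{J}(P)$ is an instance over a language of bounded width by Theorem~\ref{thm:power}. By Lemma~\ref{lem:prague} and Theorem~\ref{thm:prague} it has a solution $F$. For each $C$ we have $F(x)=F(C)(x)$ for all $x\in S_C$, and $F(C)\in P_C\subseteq R_C$. So $F$, restricted to the original variables, satisfies every constraint.
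\end{proof}

\section{The robust algorithm}\label{sec:algorithm}

It remains to round an SDP solution.

\begin{theorem}\label{thm:core}
There is a randomized algorithm which, given an instance of $\CSP(\Gamma)$, an integer $n\ge1$ and an SDP solution of cost at most $8^{-n}$, finds an assignment violating an expected $O(1/n)$-fraction of the constraints. Its running time is polynomial in $m$ and $n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:core}}\label{sec:reduction}

If the instance has a solution, we find one. Otherwise $\varepsilon\ge1/m$, and we compute an SDP solution of cost at most $\varepsilon+1/m\le2\varepsilon$. Let $\delta$ be the larger of its cost and $1/m$, and let $n=\lfloor\frac13\log(1/\delta)\rfloor$. Then the cost is at most $8^{-n}$, and $0\le n\le\log m$. From $\delta\le2\varepsilon$ we get $\log(1/\varepsilon)<3n+4$. If $n=0$, then $\varepsilon>1/16$ and any assignment will do. If $n\ge1$, then $1/n<7/\log(1/\varepsilon)$ and we apply Theorem~\ref{thm:core}. \qed

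\subsection{Proof of Theorem~\ref{thm:core}}

The algorithm has four steps.

\begin{enumerate}
\item Choose independently a uniform $r\in\{1,\dots,n\}$, a uniform $s\in[0,1)$ and a standard Gaussian vector $\vc{g}\in\mathbb{R}^d$. Define
\[
w(\vc{v})=\ip{\vc{v}}{4^r\vc{e}+2^r\vc{g}},\qquad
h(\vc{v})=\lfloor w(\vc{v})+s\rfloor,\qquad
P_C=\{t\in D^{S_C}:\norm{\vc{C}_t}\ge2^{-r}\}.
\]
\item Delete each constraint $C$ with $P_C\not\subseteq R_C$.
\item Delete each constraint $C$ for which one of the following fails:
\begin{itemize}
\item[(a)] $P_C\ne\emptyset$, and the map $A\mapsto h(\vc{C}_A)$ is monotone and injective on subsets of $P_C$;
\item[(b)] $h(\vc{x}_A)=h(\vc{C}_{\{t\in P_C:\,t(x)\in A\}})$ for all $x\in S_C$ and $A\subseteq D$.
\end{itemize}
\item Output a solution of the remaining instance, with arbitrary values for the other variables.
\end{enumerate}

The first claim shows that Step 4 can be carried out, and hence that it takes polynomial time. The second bounds the loss. Together they prove the theorem.

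\begin{claim}\label{cl:solvable}
For all choices of $r$, $s$ and $\vc{g}$, the remaining instance has a solution.
\end{claim}

\begin{proof}
Put $P_x=\{a\in D:h(\vc{x}_a)\ne0\}$, $h_x(A)=h(\vc{x}_A)$ and $h_C(A)=h(\vc{C}_A)$. Take a remaining constraint $C$ and $x\in S_C$, and let $\pi:P_C\to D$ be the map $t\mapsto t(x)$. By (b), $h(\vc{x}_a)=h_C(\pi^{-1}(a))$. As $h_C$ is injective and $h_C(\emptyset)=\lfloor s\rfloor=0$, this is nonzero exactly when $a\in\pi(P_C)$. Thus $\pi(P_C)=P_x$, and by Step 2 we have an admissible system.

Condition (R2) is (b), and (R1) for $h_C$ is (a). The map $h_x=h_C\circ\pi^{-1}$ inherits (R1) because $\pi$ maps onto $P_x$. Now Proposition~\ref{prop:solution} applies.
\end{proof}

\begin{claim}\label{cl:loss}
The expected fraction of deleted constraints is $O(1/n)$.
\end{claim}

\begin{proof}
\textbf{Step 2.} A constraint deleted here has $\sum_{t\notin R_C}\norm{\vc{C}_t}^2\ge4^{-r}\ge4^{-n}$. The average of these sums is at most $8^{-n}$, so at most a $2^{-n}$-fraction of the constraints is deleted.

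\textbf{Step 3.} Fix $C$ and $r$. Put $z_t=2^r\norm{\vc{C}_t}$, so that $P_C=\{t:z_t\ge1\}$, and let
\[
\rho_r=\sum_{t\notin P_C}z_t+\sum_{t\in P_C}\frac1{z_t}.
\]
By (\ref{eq:weights}) and the orthogonality of the vectors $\vc{C}_t$,
\[
w(\vc{C}_t)=z_t^2+z_t\gamma_t ,
\]
where the $\gamma_t$ are independent standard normal variables. We show that (a) or (b) fails with probability $O(\rho_r)$. If $P_C=\emptyset$ this is trivial, since then $\rho_r\ge\sum_tz_t^2=4^r>1$. Otherwise a failure implies one of the following $O(1)$ events.

\begin{itemize}
\item[(i)] \emph{For monotonicity: $w(\vc{C}_t)<0$, where $t\in P_C$.} This requires $|\gamma_t|>z_t$. As $\E|\gamma_t|\le1$, the probability is at most $1/z_t\le\rho_r$.

\item[(ii)] \emph{For injectivity: $|w(\vc{C}_A-\vc{C}_B)|<1$, where $A\ne B$ are subsets of $P_C$.} Take $t$ in the symmetric difference of $A$ and $B$. The variable $w(\vc{C}_A-\vc{C}_B)$ is normal with standard deviation at least $z_t$, so its density is below $1/(2z_t)$. The probability is at most $1/z_t\le\rho_r$.

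\item[(iii)] \emph{The equation in (b) fails for a given $x$ and $A$.} By (SDP2), the two vectors in that equation differ by $\vc{C}_B$, where $B=\{t\notin P_C:t(x)\in A\}$. For fixed $\vc{g}$, the probability over $s$ that the two integer parts differ is $\min\{1,|w(\vc{C}_B)|\}$. So the overall probability is at most
\[
\E|w(\vc{C}_B)|\le\sum_{t\notin P_C}(z_t^2+z_t)\le2\rho_r .
\]
\end{itemize}

Finally we average over $r$. When $r$ grows by one, $z_t$ doubles. Hence the contributions of a given $t$ to $\rho_1,\dots,\rho_n$ form at most two geometric progressions, with ratios $2$ and $1/2$ and with all terms at most $1$. Their total is at most $4$. Therefore $\sum_r\rho_r\le4|D|^k$, and $C$ is deleted in Step 3 with probability $O(1/n)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Derandomization}\label{sec:derandom}

Each of the estimates (i)--(iii) involves only one linear form in $\vc{g}$, and is needed only up to an error of $O(1/n)$. A generator for halfspaces is therefore enough.

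\begin{theorem}[\cite{MZ13}]\label{thm:mz}
For $\kappa\ge1/N$ there is a polynomial-time computable map from seeds of $O(\log N+\log^2(1/\kappa))$ bits to $\{-1,1\}^N$ with the following property. For every halfspace, the image of a uniform seed and a uniform point of $\{-1,1\}^N$ belong to it with probabilities that differ by at most $\kappa$.
\end{theorem}

\begin{theorem}\label{thm:det}
If $\Gamma$ has bounded width, then $\CSP(\Gamma)$ is robustly solvable by a deterministic algorithm with loss $O(1/\log(1/\varepsilon))$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:reduction} it suffices to derandomize Theorem~\ref{thm:core} for $n\le\log m$. Take $N=dn^2$ uniform signs $b_{ij}$ and let $\vc{g}$ have the coordinates $g_i=\frac1n\sum_{j=1}^{n^2}b_{ij}$. For a unit vector $\vc{v}$, the sum $\ip{\vc{v}}{\vc{g}}=\sum_{i,j}v_ib_{ij}/n$ has variance $1$, and the third absolute moments of its terms add up to at most $1/n$. By the Berry--Esseen theorem~\cite[XVI.5]{Feller}, its distribution function is within $O(1/n)$ of the standard normal one. This stays true when the signs come from Theorem~\ref{thm:mz} with $\kappa=1/n$. We obtain a list $G$ of $2^{O(\log N+\log^2n)}=m^{O(1)}$ vectors. Drawing $\vc{g}$ from $G$ instead of the Gaussian distribution changes the probability that any given $w(\vc{v})$ lies in any given interval by $O(1/n)$.

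The probabilities in (i) and (ii) are of this form, and the probability in (iii) equals $\int_0^1\Pr[\,|w(\vc{C}_B)|>\xi\,]\,d\xi$. So Claim~\ref{cl:loss} holds for $\vc{g}$ drawn from $G$, and some choice of $r$, $s$ and $\vc{g}\in G$ deletes only an $O(1/n)$-fraction of the constraints.

For fixed $r$ and $\vc{g}$, the deletions depend on $O(m)$ values of $h$. Each is a right-continuous function of $s\in[0,1)$ with at most one jump, so it is enough to consider $s=0$ and the jump points. We try all these polynomially many triples and keep the one with the fewest deletions. By Claim~\ref{cl:solvable}, Step 4 can be carried out for it.
\end{proof}

\subsection{Final remarks}

By the lower bound of~\cite{GZ12} for \texttt{Horn-3-SAT}, and assuming the Unique Games Conjecture, the order of the loss in Theorem~\ref{thm:det} cannot be improved for the class of bounded width languages as a whole. Particular languages do much better; for \texttt{2-SAT} the loss is $O(\sqrt{\varepsilon})$~\cite{CMM09}.

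Our implicit constant is exponential in $|D|^k$, owing to the union bound over pairs of subsets in (ii). Can it be made polynomial?

\end{document}
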